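\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{xcolor}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\title[Upho lattices from uniform sequences]{Upho lattices from uniform sequences: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An upho lattice is an infinite lattice isomorphic to each of its principal order filters, and its core is the interval below the join of its atoms. Hopkins proved that the lattices in a uniform sequence of supersolvable geometric lattices are cores of finite type $\mathbb{N}$-graded upho lattices. We give a short proof which uses none of the structure theory of supersolvable lattices. The idea is to establish self-similarity first and deduce the grading from it. The argument also yields the rank generating function, and it applies to lattices that are not semimodular.
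\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

In a self-similar object, a local property needs to be checked in only one place. This note applies that principle to Stanley's \dfn{upper homogeneous}, or \dfn{upho}, posets~\cite{stanley2024}, which are the posets isomorphic to all of their principal order filters. Throughout, the term upho includes the requirement of being finite type $\mathbb{N}$-graded.

The \dfn{core} of an upho lattice is the finite interval between its minimum and the join of its atoms. Hopkins showed that the core determines the number of elements of each rank~\cite{hopkins2022}, and went on to ask which finite lattices occur as cores~\cite{hopkins2025}. His main existence theorem is the following.

\begin{thm}[{Hopkins~\cite[Theorems~1.3 and~3.16]{hopkins2025}}] \label{thm:intro}
If $L_0,L_1,\ldots$ is a uniform sequence of supersolvable geometric lattices and $k\geq 1$, then some upho lattice has core $L_k$.
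\end{thm}

The hypothesis, recalled in Section~\ref{sec:prelim}, combines Dowling's uniformity~\cite{dowling1973} with Stanley's supersolvability~\cite{stanley1972}. It covers the Boolean lattices, the subspace lattices over a finite field, the partition lattices of Types~A and~B, and the Dowling lattices.

Hopkins obtains the upho lattice as a subposet $\cL^{(k)}_\infty$ of the union of the $L_n$. A subposet of a graded poset need not be graded, and this is the main obstacle in his proof. He first produces a maximal chain of modular elements in each $L_n$, using the transitivity of modularity~\cite{stanley1971}. He then proves a ``trimming'' lemma~\cite[Lemma~3.5]{hopkins2025} about the finite posets $L_n\cap\cL^{(k)}_\infty$. That lemma gets their grading from Stanley's theorem that a modular maximal chain and any other chain generate a distributive sublattice~\cite[Proposition~2.1]{stanley1972}. Self-similarity is established afterwards. The later paper of Hopkins and Lewis~\cite{hopkins2026} refers to~\cite{hopkins2025} for the construction, and we know of no other proof.

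We reverse the order of the argument. Once we know that the atoms of $\cL^{(k)}_\infty$ have rank one, self-similarity moves any cover relation to the bottom of the poset, and the grading follows. The fact about atoms is a pigeonhole count. The trimming lemma and both of Stanley's theorems thus become unnecessary, and the proof works directly from the definitions.

The poset $\cL^{(k)}_\infty$, its isomorphisms onto the filters above its atoms, and the estimate for joins are all due to Hopkins. Our pigeonhole count is a special case of the rank estimate in Claim~2 of the proof of his trimming lemma. What we add is that this one case suffices, because self-similarity does the rest.

Section~\ref{sec:prelim} sets up the definitions, and Section~\ref{sec:main} contains the proof. We end that section with two by-products: a direct count of the elements of each rank, and a family of cores that are not semimodular.

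\section{Preliminaries} \label{sec:prelim}

\subsection{Posets}

Our terminology is that of~\cite[Chapter~3]{stanley2012}. We write $\hat0$ for a minimum, $\rho$ for a rank function, and $V_p\coloneqq\{q\colon q\geq p\}$ for a principal order filter. A poset $\cP$ with a minimum is \dfn{finite type $\mathbb{N}$-graded}, with rank function $\rho\colon\cP\to\mathbb{N}$, if each rank is finite and every maximal chain has the form $p_0\lessdot p_1\lessdot\cdots$ with $\rho(p_i)=i$. We then put $F(\cP;x)\coloneqq\sum_{p\in\cP}x^{\rho(p)}$.

An element $t$ of a finite graded lattice is \dfn{modular} if
\[ \rho(q)+\rho(t)=\rho(q\vee t)+\rho(q\wedge t) \quad\text{for all $q$.} \]
A \dfn{geometric} lattice is a finite semimodular lattice whose elements are all joins of atoms. In particular, it is graded.

\subsection{Uniform sequences and their limits}

As in~\cite[\S3.3]{hopkins2025}, a \dfn{uniform sequence of supersolvable geometric lattices} consists of geometric lattices $L_n$ of rank $n$, for $n\geq0$, equipped with:
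\begin{itemize}
\item embeddings $\iota_n\colon L_n\to L_{n+1}$ with image $[\hat0,t_n]$, for a modular coatom $t_n$ of~$L_{n+1}$;
\item isomorphisms $\theta_s\colon[s,\hat1_{L_n}]\to L_{n-1}$, one for each atom $s$ of each $L_n$, such that $\iota_{n-1}\circ\theta_s=\theta_{\iota_n(s)}\circ\iota_n$ on $[s,\hat1_{L_n}]$.
\end{itemize}

Fix such a sequence, and regard the $\iota_n$ as inclusions. Then $\cL_\infty\coloneqq\bigcup_n L_n$ is a lattice in which $L_n=[\hat0,t_n]$. Ranks, meets and joins can be computed in any $L_n$ containing the elements concerned.

The two items above translate into two facts about $\cL_\infty$. First, for $q\in L_n$ we have $\rho(q\vee t_{n-1})\leq n$, so modularity gives $\rho(q\wedge t_{n-1})\geq\rho(q)-1$. Taking $q=p\wedge t_n$,
\begin{equation} \label{eq:drop}
\rho(p\wedge t_{n-1})\geq\rho(p\wedge t_n)-1 \quad\text{for all $p\in\cL_\infty$ and $n\geq1$.}
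\end{equation}
Second, for a fixed atom $s$, the isomorphisms $\theta_s\colon[s,t_n]\to L_{n-1}$ extend one another as $n$ grows. Their union is an isomorphism $\theta_s\colon V_s\to\cL_\infty$, and
\begin{equation} \label{eq:shift}
\rho(\theta_s(p))=\rho(p)-1 \ \text{ for $p\geq s$}, \qquad \theta_s(t_n)=t_{n-1} \ \text{ for $t_n\geq s$}.
\end{equation}

For $k\geq1$, Hopkins's poset is the induced subposet
\[ \cL^{(k)}_\infty\coloneqq\{p\in\cL_\infty\colon p\leq t_{\rho(p)+k-1}\}. \]
(He writes the condition as $\nu(p)-\rho(p)<k$, where $\nu(p)$ is the least $n$ with $p\in L_n$.)

\begin{example} \label{ex:boolean}
For the Boolean lattices, $\cL_\infty$ consists of the finite sets of positive integers, $t_n=\{1,\ldots,n\}$, and $\theta_{\{i\}}$ deletes $i$ and lowers all larger numbers by one. The elements of rank $r$ in $\cL^{(k)}_\infty$ are the $r$-subsets of $\{1,\ldots,r+k-1\}$. If $r\geq1$, such a set must meet $\{1,\ldots,k\}$. Step~1 below is the general form of this observation.
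\end{example}

\section{Upho lattices from uniform sequences} \label{sec:main}

\subsection{The main theorem}

Here is the precise form of Theorem~\ref{thm:intro}.

\begin{thm} \label{thm:main}
For each $k\geq1$, the poset $\cL^{(k)}_\infty$ is a finite type $\mathbb{N}$-graded upho lattice, and its core is $L_k$.
\end{thm}

\begin{proof}
Write $\cK\coloneqq\cL^{(k)}_\infty$, and note that $L_k\subseteq\cK$. The symbols $\rho$, $\wedge$, $\vee$ and $V_p$ always refer to $\cL_\infty$.

\smallskip
{\bf Step 1}: \emph{Every $p\neq\hat0$ in $\cK$ lies above an atom of $L_k$. Hence $\cK$ and $L_k$ have the same atoms.}

Let $r\coloneqq\rho(p)$, so that $p=p\wedge t_{r+k-1}$. Applying~\eqref{eq:drop} $r-1$ times gives
\[ \rho(p\wedge t_k)\geq r-(r-1)=1. \]
Any atom below $p\wedge t_k$ will do.

\smallskip
{\bf Step 2}: \emph{For every $p\in\cK$ there is an isomorphism $\varphi_p\colon\cK\cap V_p\to\cK$ which lowers $\rho$ by $\rho(p)$.}

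Let $s$ be an atom of $L_k$ and let $q\geq s$. Since $s\leq t_k\leq t_{\rho(q)+k-1}$, \eqref{eq:shift} gives
\[ q\leq t_{\rho(q)+k-1} \iff \theta_s(q)\leq t_{\rho(q)+k-2}=t_{\rho(\theta_s(q))+k-1}. \]
So $\theta_s$ restricts to an isomorphism $\cK\cap V_s\to\cK$. Now induct on $\rho(p)$. Let $\varphi_{\hat0}$ be the identity. For $p\neq\hat0$, take $s\leq p$ from Step~1 and let $\varphi_p\coloneqq\varphi_{\theta_s(p)}\circ\theta_s$ on $\cK\cap V_p$.

\smallskip
{\bf Step 3}: \emph{$\cK$ is finite type $\mathbb{N}$-graded by $\rho$.}

By Step~2, the elements $q$ covering $p$ in $\cK$ are those for which $\varphi_p(q)$ is an atom of~$\cK$. By Step~1, such $q$ exist and all have $\rho(q)=\rho(p)+1$. As $\rho$ is strictly increasing, it therefore takes the values $0,1,2,\ldots$ along every maximal chain of $\cK$. The elements of rank $r$ lie in the finite lattice $L_{r+k-1}$.

\smallskip
{\bf Step 4}: \emph{$\cK$ is a lattice with core $L_k$.}

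If $p,q\in\cK$ and $\rho(p)\leq\rho(q)$, then $p\vee q\leq t_{\rho(q)+k-1}\leq t_{\rho(p\vee q)+k-1}$. So $\cK$ is closed under joins. The common lower bounds of $p$ and $q$ in $\cK$ form a finite nonempty set, whose join is the greatest of them. Thus $\cK$ is a lattice. Its atoms are those of $L_k$, and their join is $t_k$ because $L_k$ is geometric. The core is therefore $\cK\cap[\hat0,t_k]=L_k$.
\end{proof}

\subsection{The rank generating function}

Let $a_j$ be the number of atoms of $L_j$ that are not in $L_{j-1}$. The next formula is~\cite[Corollary~3.17]{hopkins2025}, where it is derived from M\"obius inversion and Stanley's factorization of the characteristic polynomial. Steps~1 and~2 give it by direct counting.

\begin{cor} \label{cor:rgf}
For each $k\geq1$, we have $F(\cL^{(k)}_\infty;x)=\prod_{j=1}^{k}(1-a_jx)^{-1}$.
\end{cor}

\begin{proof}
Let $F_j$ be the sum of $x^{\rho(p)}$ over those $p\in\cK$ with $p\wedge t_j=\hat0$. Then $F_0=F(\cK;x)$, and $F_k=1$ by Step~1. Fix $1\leq j\leq k$. By~\eqref{eq:drop}, we have $p\wedge t_{j-1}=\hat0$ exactly when $p\wedge t_j$ is $\hat0$ or one of the $a_j$ atoms $s\in L_j\setminus L_{j-1}$. For such an $s$ and $p\geq s$, \eqref{eq:shift} shows that $p\wedge t_j=s$ if and only if $\theta_s(p)\wedge t_{j-1}=\hat0$. Since $\theta_s\colon\cK\cap V_s\to\cK$ is a bijection lowering rank by one, $F_{j-1}=F_j+a_jxF_{j-1}$. That is, $F_{j-1}=F_j/(1-a_jx)$.
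\end{proof}

\subsection{Cores that are not semimodular}

Hopkins suggests in~\cite[Remark~3.4]{hopkins2025} that semimodularity might be dispensable, while noting that all the examples he knows are geometric. The proof above shows that it can be dropped.

\begin{remark} \label{rem:general}
We used only two consequences of the $L_n$ being geometric: they are finite graded lattices, and the maximum of $L_k$ is the join of its atoms. Theorem~\ref{thm:main} and Corollary~\ref{cor:rgf} therefore hold for any sequence with these two properties and with maps $\iota_n,\theta_s$ as in Section~\ref{sec:prelim}. The second property is necessary for any core.
\end{remark}

\begin{example} \label{ex:words}
Fix $m\geq2$. Let $M_m$ be the rank two lattice with minimum $0$, atoms $1,\ldots,m$ and maximum $*$. Let $L_n\subseteq(M_m)^n$ consist of the word $*^n$ and the length $n$ words $*^i\,0\,w$, where $i\geq0$ and $w$ contains no $*$. This set has a maximum and is closed under letterwise meets, so it is a lattice. Its atoms are the words with exactly one nonzero letter, and their join is $*^n$.

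Suppose the atom $s$ has its nonzero letter $c$ in position $j$. In a word $p\geq s$, the $j$th letter is $*$ if all earlier letters are $*$, and is $c$ otherwise. Hence deleting the $j$th letter is an isomorphism $\theta_s\colon[s,*^n]\to L_{n-1}$. By induction, $L_n$ is graded by the number of nonzero letters.

Let $\iota_n$ append a $0$. This commutes with the deletions, and its image is the interval below the coatom $*^n0$. That coatom is modular, since taking the meet with it just resets the last letter to $0$.

By Remark~\ref{rem:general}, $L_k$ is the core of an upho lattice with rank generating function $(1-x)^{-1}(1-mx)^{-(k-1)}$. For $k\geq3$ this core is not semimodular, because the atoms $0^{k-1}1$ and $0^{k-1}2$ have join $*^k$, of rank $k$.
\end{example}

\end{document}
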